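\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4-2}
\begin{document}

\title{Role of angular momentum in the growth of a trapped Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The kinetic theory of condensate growth is extended so that it needs neither estimated quasiparticle rates nor the ergodic assumption. In a symmetric trap, conservation of angular momentum then keeps most levels away from the condensate, and growth is limited by the collisions which refill the remainder. For small $\eta=\mu_C/k_BT$ at fixed condensate fraction, the growth coefficient is shown to be asymptotic to $A\eta^{1/2}$ in a generic axially symmetric trap and to $B\eta\ln(1/\eta)$ in a spherical one, with explicit constants. Ergodic theory gives a coefficient of order one in the same units, and so overestimates the rate by an unbounded factor. The resulting growth equations are solved in closed form.
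\end{abstract}

\maketitle

Gardiner {\em et al.} \cite{Source} found that a condensate grows up to an order of magnitude faster than their original formula \cite{BosGro} predicts, once the lower trap levels are allowed to evolve and the vapor is given its Bose-Einstein distribution. To obtain this they estimated the rates for the quasiparticle levels, replaced the trap by an isotropic one, and took levels of equal energy to be equally occupied. Later work \cite{QKVII,BZS} replaced the estimates by numerical solution of the quantum Boltzmann equation, but kept the last of these, the {\em ergodic} assumption. Under that assumption only the geometric mean $\bar\omega$ of the trap frequencies matters. This paper drops the assumption, and calculates the growth rate analytically.

A full calculation would have to follow every level separately. However, an atom can take part in a collision with the condensate only if its orbit passes through the condensate, and in a symmetric trap this requires a small angular momentum. When the condensate is much smaller than the cloud such orbits are few. They come into equilibrium with the condensate, the other orbits stay in equilibrium with one another, and the growth rate is the rate of transfer between the two groups. We shall show that this picture is asymptotically exact.

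We measure energies in units of $k_BT$ and momenta $\mathbf p$ in units of $(Mk_BT)^{1/2}$, where $M$ is the atomic mass. Positions are given by $q_i=\omega_ix_i(M/k_BT)^{1/2}$, so that the trap potential is $V=q^2/2$. With $n_0$ and $\mu_C$ the number and chemical potential of the condensate, and $a$ the scattering length, define
\begin{equation}
N_T=\Big(\frac{k_BT}{\hbar\bar\omega}\Big)^3,\qquad
\lambda=\frac{n_0}{N_T},\qquad
\eta=\frac{\mu_C}{k_BT},\qquad
\nu=\frac{8Ma^2(k_BT)^2}{\pi\hbar^3}.
\end{equation}
The number of states near $z=(\mathbf q,\mathbf p)$ is $N_T\,d\Gamma$, where $d\Gamma=d^3q\,d^3p/(2\pi)^3$. The condensate is at rest, and fills the ball $q<R=\sqrt{2\eta}$ with the normalized Thomas-Fermi profile $\phi\propto1-q^2/R^2$. A vapor atom has energy $\varepsilon=p^2/2+U(\mathbf q)$ above the condensate level. We use two standard descriptions of the vapor.

\noindent{\em Level description}: The trap levels are unperturbed, $U=V$, as in \cite{Holland} and in the scattering rates of \cite{Source}. Collisions are slow compared with the motion in the trap, so that the occupation is a constant of the motion. It may depend on {\em all} such constants.

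\noindent{\em Hartree-Fock description}: The mean field of the condensate is included, $U=|V-\eta|$, as in \cite{BZS}. The distribution obeys the full Boltzmann equation \cite{ZNG}, with any ratio of collision rate to trap frequency.

Write the occupation as $1/(e^{\varepsilon-u}-1)$, so that $k_BT\,u(z)$ is the excess of the local chemical potential over $\mu_C$, and let $f=1/(e^\varepsilon-1)$. To first order in $u$, the collision terms of \cite{ZNG,BZS} form a symmetric operator $\nu\mathcal S$, with
\begin{equation}
\int u\,\mathcal Su\,d\Gamma=D[u]=\lambda D_3[u]+D_4[u].
\end{equation}
The two parts correspond to two kinds of process.

\noindent{\em Exchange}: Two vapor atoms collide and one of them joins the condensate, or the reverse. With $\mathbf p''=\mathbf p+\mathbf p'$,
\begin{equation}\label{D3}
D_3[u]=\int d^3q\,\phi\int\frac{d^3p\,d^3p'}{8\pi^2}\,
\delta(\mathbf p\cdot\mathbf p'-U)\,ff'(1+f'')\,(u+u'-u'')^2 .
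\end{equation}

\noindent{\em Scattering}: Two vapor atoms, of any energies, collide and stay in the vapor. With $\mathbf p_4=\mathbf p_1+\mathbf p_2-\mathbf p_3$ and $F=f_1f_2(1+f_3)(1+f_4)$,
\begin{equation}\label{D4}
D_4[u]=\frac14\int(u_1+u_2-u_3-u_4)^2\,d\Omega,\qquad
d\Omega=d\Gamma_1\frac{d^3p_2\,d^3p_3}{8\pi^2}\,
\delta(\varepsilon_1+\varepsilon_2-\varepsilon_3-\varepsilon_4)\,F .
\end{equation}
The measure $d\Omega$ is unchanged by $1\leftrightarrow2$, by $3\leftrightarrow4$ and by $(12)\leftrightarrow(34)$. Neither form is affected by adding a multiple of $\varepsilon$ to $u$.

The chemical potential $\mu$ of the vapor is defined, as in \cite{QKVII}, by the intercept of a straight line fitted to $u$ over a range of energies. This means that
\begin{equation}
\frac{\mu-\mu_C}{k_BT}=\Delta[u]\equiv\int\sigma u\,d\Gamma,\qquad
\int\sigma\,d\Gamma=1,\qquad\int\sigma\varepsilon\,d\Gamma=0,
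\end{equation}
where $\sigma(\varepsilon)$ is bounded and vanishes outside a fixed interval of positive energies. The asymptotic formulae below do not depend on the choice of $\sigma$. The vapor is kept undepleted by a source proportional to $\sigma$, which supplies atoms but no energy. The stationary state then obeys $(\mathcal T+\mathcal S)u=J\sigma$, where $\mathcal T$ is the antisymmetric streaming operator. Integration over phase space shows that atoms enter the condensate at the rate $\nu N_TJ$. Thus
\begin{equation}\label{growth}
\dot n_0=g\,\nu N_T\,\frac{\mu-\mu_C}{k_BT},
\end{equation}
with $g=J/\Delta[u]$. This is the growth coefficient that we wish to find.

It obeys a variational principle of the kind familiar in transport theory \cite{Ziman}. Multiplying the stationary equation by $u$ and integrating gives $D[u]=J\Delta[u]$. If $v$ is a constant of the motion, $\mathcal Tv=0$, and so $\int v\,\mathcal Su\,d\Gamma=J\Delta[v]$. The Schwarz inequality now gives, for any stationary solution with $D[u]$ finite,
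\begin{equation}\label{var}
g\le D[v]/\Delta[v]^2 .
\end{equation}
In the level description the equation is averaged over orbits, and $v=u$ is allowed. There $g$ is the infimum of the right hand side over all constants of the motion. The ergodic coefficient $g_{\rm erg}$ is the infimum over functions $v(\varepsilon)$ only, and $v=1$ gives the simple growth equation with the Bose-Einstein value of its rate $W^+$. Hence
\begin{equation}
g\le g_{\rm erg}\le 2W^+\lambda/\nu .
\end{equation}

To state the results we need the marginal of $d\Omega$ in $z_1$, which is $w\,d\Gamma_1$ with \cite{BZS}
\begin{equation}\label{w}
w(\varepsilon_1,U)=\iint d\varepsilon_3\,d\varepsilon_4\,F\,
\Big(\frac{\varepsilon_{\min}-U}{\varepsilon_1-U}\Big)^{1/2}.
\end{equation}
Here $\varepsilon_2=\varepsilon_3+\varepsilon_4-\varepsilon_1$, and the least of the four energies, $\varepsilon_{\min}$, exceeds $U$. Define the pure numbers
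\begin{equation}\label{Ik}
I_k=2\int_0^\infty d\varepsilon\,\varepsilon^{k+3/2}\int_0^1dy\,s(y)\,w(\varepsilon,y\varepsilon),\qquad
s(y)=\Big\langle\sqrt{y\cos^2\alpha+(1-y)\cos^2\beta}\Big\rangle_{\alpha,\beta},
\end{equation}
where the brackets denote an average over both angles. Then, in the level description, as $\eta\to0$:

\noindent(i) In an axially symmetric trap with $\omega_z/\omega_\perp$ irrational, if $\lambda/\eta^{1/2}\to\infty$,
\begin{equation}\label{axial}
g=[A+o(1)]\,\eta^{1/2},\qquad A=I_0-I_1^2/I_2>0 .
\end{equation}

\noindent(ii) In a spherical trap, if $\lambda\ge\eta$,
\begin{equation}\label{sphere}
g=[B+o(1)]\,\eta\ln\frac1\eta,\qquad
B=\frac{\pi^2}{3}+8\int_0^1\frac{(1-\sqrt{1-m})\ln(1/m)}{m(1-m^2)}\,dm\approx8.90 .
\end{equation}

\noindent(iii) At fixed $\lambda$, the coefficient $g_{\rm erg}$ stays between two positive constants. So does $g$ in a trap whose three frequencies are rationally independent.

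\noindent In the Hartree-Fock description, the right hand sides of (\ref{axial}) and (\ref{sphere}) remain upper bounds for every $\lambda$, every aspect ratio and every collision rate, while $g_{\rm erg}$ is still bounded below at fixed $\lambda$.

In the derivation which follows, $C$ and $c$ are positive constants independent of $\eta$, although they may depend on the cutoffs $\delta$, $E$ and $H$ used below.

\medskip\noindent{\em Size of the rates}: Since $f=e^{-\varepsilon}(1+f)$ and $\max(1,1/\varepsilon)\le1+f\le1+1/\varepsilon$, we have, for any $0<\theta\le1$,
\begin{equation}\label{F}
c\,\theta^{-4}e^{-(\varepsilon_1+\varepsilon_2)/\theta}\le F\le
\frac{C\,e^{-(\varepsilon_1+\varepsilon_2)/2}}{\varepsilon_1\varepsilon_2\varepsilon_3\varepsilon_4}.
\end{equation}
For any function $k$ of $m=\varepsilon_{\min}/\varepsilon_1$,
\begin{equation}\label{id}
\iint\frac{k(m)\,d\varepsilon_3\,d\varepsilon_4}{\varepsilon_1\varepsilon_2\varepsilon_3\varepsilon_4}
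=\frac1{\varepsilon_1^2}\Big\{\frac{\pi^2}{6}k(1)
+2\int_0^1\frac{dm}{m}\,k(m)\ln\frac1m\,\Big[\frac1{1+m}+\frac1{1-m}\Big]\Big\}.
\end{equation}
The three terms come from the regions in which the least energy is $\varepsilon_1$, $\varepsilon_2$, or one of $\varepsilon_3,\varepsilon_4$. The square root in (\ref{w}) is at most $\sqrt m$, so that
\begin{equation}\label{wb}
w\le C\,\varepsilon^{-2}e^{-\varepsilon/2}.
\end{equation}
In particular the $I_k$ are finite.

We shall also work ``at scale $\theta$'', by measuring $\mathbf q$ and $\mathbf p$ in units of $\sqrt\theta$. This replaces $\eta$ by $\eta/\theta$, and takes a factor $\theta$ out of $D_4$ and a factor $1/\theta$ out of $D_3$. As $\theta\to0$ the rescaled $F$ tends to $1/(\varepsilon_1\varepsilon_2\varepsilon_3\varepsilon_4)$.

\medskip\noindent{\em The feeding region}: In an axially symmetric trap let $E_\perp$ and $E_z$ be the transverse and axial oscillator energies, let $L=(\mathbf q\times\mathbf p)_z$, and let $\rho$ be the distance from the axis. In a spherical trap put $E_\perp=(p^2+q^2)/2$, $L=|\mathbf q\times\mathbf p|$ and $\rho=q$. In both cases the harmonic motion keeps $\rho$ between limits $\rho_\pm$, given by $\rho_+^2+\rho_-^2=2E_\perp$ and $\rho_+\rho_-=|L|$.

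The {\em feeding region} $\mathcal W$ is the set $\rho_-<R$. It contains every phase point inside the condensate. Orbits starting outside $\mathcal W$ never meet the condensate, and so are harmonic in both descriptions. Therefore $\mathcal W$ is invariant in both. In terms of
\begin{equation}
\ell=L/(R\sqrt{2E_\perp}),
\end{equation}
it lies within $|\ell|<1$, and for $E_\perp>R^2$ it is the set $\ell^2<1-R^2/2E_\perp$.

After integration over the angle variables, $d\Gamma$ becomes $\frac12dE_\perp dE_z\,dL$ in the axial case and $L\,dL\,d\varepsilon$ in the spherical case. For $U=V$, the densities of states in $\mathcal W$ are therefore at most
\begin{equation}\label{dos}
\tfrac43\,\eta^{1/2}\varepsilon^{3/2}\quad\hbox{(axial)},\qquad 2\eta\varepsilon\quad\hbox{(spherical)},
\end{equation}
out of a total $\varepsilon^2/2$. For continuous $h(\varepsilon,V)$ of compact support, as $\eta\to0$,
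\begin{align}
\eta^{-1/2}\int_{\mathcal W}h\,d\Gamma&\to2\int d\varepsilon\,\varepsilon^{3/2}\int_0^1dy\,s(y)\,h(\varepsilon,y\varepsilon)
&&\hbox{(axial)},\label{lim1}\\
\eta^{-1}\int_{\mathcal W}h\,d\Gamma&\to\frac4\pi\int d\varepsilon\,\varepsilon\int_0^{\pi/2}d\psi\,h(\varepsilon,\varepsilon\sin^2\psi)
&&\hbox{(spherical)}.\label{lim2}
\end{align}
For (\ref{lim1}), use cylindrical coordinates and integrate the azimuthal momentum over $|p_\varphi|<R(\rho^2+p_\rho^2)^{1/2}/\rho$. Then take $\alpha$ and $\beta$ as polar angles in the planes $(\rho,q_z)$ and $(p_\rho,p_z)$. Equation (\ref{lim2}) is the time average over a radial orbit.

The Hartree-Fock energy differs from $(p^2+q^2)/2$ by at most $\eta$. The limits are thus the same in that description, and the bounds hold up to a constant factor where $p^2+q^2>4\eta$. The rest of phase space contributes $O(\eta)$ to $\int w\,d\Gamma$, by (\ref{wb}) and scaling.

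Let $K_\delta$ be the set of collisions with $\rho>\delta$ and with all four energies between $\delta$ and $1/\delta$. On $K_\delta$, the marginal of $d\Omega$ in any two atoms $i,j$ has a density no greater than $C/|\mathbf p_i-\mathbf p_j|$ with respect to $d^3q\,d^3p_i\,d^3p_j$. At any such position, the momenta which belong to $\mathcal W$ lie in a slab of width $CR$. Integrating over the slab, we find for $i\ne j$ and any function $h$ that
\begin{equation}\label{thin}
\int_{K_\delta,\ z_i\in\mathcal W}h(z_j)^2\,d\Omega\le CR\int_{\varepsilon<1/\delta}h^2\,d\Gamma .
\end{equation}
Thus a collision seldom involves two atoms from $\mathcal W$.

\medskip\noindent{\em Upper bounds}: In (\ref{var}) choose $v=1-\xi$, with $\xi=1-b\varepsilon$ in $\mathcal W$ and $\xi=0$ elsewhere. Inside the condensate $v=b\varepsilon$, so that $D_3[v]=0$. Also $\Delta[v]=1+O(R)$, and
\begin{equation}\label{trial}
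D_4[v]=\int_{\mathcal W}w\,\xi^2\,d\Gamma+\int(\xi_1\xi_2-2\xi_1\xi_3)\,d\Omega .
\end{equation}

In the axial case, (\ref{wb}), (\ref{dos}) and (\ref{lim1}) show that the first term is $\eta^{1/2}[I_0-2bI_1+b^2I_2+o(1)]$. The part of the second term which comes from $K_\delta$ is $O(\eta)$, by (\ref{thin}). The remaining part, divided by $\eta^{1/2}$, tends to zero when $\eta\to0$ and then $\delta\to0$, by (\ref{F}), (\ref{id}), (\ref{dos}) and dominated convergence. The choice $b=I_1/I_2$ gives the upper bound in (\ref{axial}).

In the spherical case take $b=0$, write $\Lambda=\ln(1/\eta)$, and divide (\ref{trial}) according to the value of $\varepsilon_1$. Energies outside the range
\begin{equation}\label{range}
\eta\Lambda^3<\varepsilon_1<\Lambda^{-2}
\end{equation}
contribute $O(\eta\ln\Lambda)$, by (\ref{wb}) and (\ref{dos}). Treat each octave inside this range at its own scale $\theta$. Both $\theta$ and $\eta/\theta$ tend to zero uniformly, so the second term of (\ref{trial}) is negligible for the same reason as before. The radial average of the square root in (\ref{w}) is
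\begin{equation}
\frac2\pi\int_0^{\sqrt m}\frac{\sqrt{m-x^2}}{1-x^2}\,dx=1-\sqrt{1-m}.
\end{equation}
With this as $k(m)$, equations (\ref{id}) and (\ref{lim2}) give a contribution $[B+o(1)]\eta$ per unit of $\ln\varepsilon_1$. The range (\ref{range}) has logarithmic length $\Lambda-5\ln\Lambda$, which gives the upper bound in (\ref{sphere}).

These arguments apply to both descriptions. The lower bounds are derived in the level description, and require two further facts.

\medskip\noindent{\em Equilibrium of the bulk}: Because $D$ is convex, we may average $v$ over time reversal and over the rotations which leave the trap unchanged. We can therefore take $v$ to be even in $\mathbf p$, and a function of $(E_\perp,E_z,L)$, of $(\varepsilon,L)$ or of $(E_x,E_y,E_z)$, in cases (i), (ii) and (iii) respectively. Every such function is unchanged by the phase rotations
\begin{equation}\label{rot}
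(\mathbf q,\mathbf p)\to(\mathbf q\cos\tau+\mathbf p\sin\tau,\ \mathbf p\cos\tau-\mathbf q\sin\tau).
\end{equation}
Let $\Delta[v]=1$. We claim that, after a suitable multiple of $\varepsilon$ has been subtracted from $v$, the function $\xi=1-v$ satisfies
\begin{equation}\label{bulk}
\int_{\varepsilon<E\theta}\xi^2\,d\Gamma\le C\,\theta^2D_4[v]
\end{equation}
for every fixed $E$ and all $\theta\le1$.

Work at scale $\theta$, and use the $L^2$ norm on the product of the balls $q,p<\sqrt{2E}$. By ``close'' we mean within a distance $C(D_4[v]/\theta)^{1/2}$. By the lower bound in (\ref{F}), the integrand of $D_4$ at each position dominates the quadratic form of the classical hard sphere collision operator. That operator has a spectral gap \cite{Gap}: its form is at least a constant times the squared distance of $v$ from the span of $1,\mathbf p,p^2$, in $L^2$ with Maxwellian weight. Since $v$ is even, it is close to the space $X$ of functions $h_0(\mathbf q)+h_1(\mathbf q)p^2$.

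Evenness, together with (\ref{rot}) for $\tau=\pi/2$, gives $v(\mathbf q,\mathbf p)=v(\mathbf p,\mathbf q)$. So $v$ is also close to the space $X'$ of functions $h_0(\mathbf p)+h_1(\mathbf p)q^2$. The orthogonal projections on $X$ and $X'$ act on different variables, and commute. Hence $v$ is close to an element $P$ of $X\cap X'$, which is spanned by $1,p^2,q^2$ and $p^2q^2$.

Now restrict to $\varepsilon<E$. Averaging over $\tau$ does not increase the norm and leaves $v$ fixed, so $P$ is close to its own average. The only invariant elements of the four-dimensional space $X\cap X'$ are the combinations of $1$ and $\varepsilon$. Therefore $v$ is close to one of these, which in the original units we write as $d_\theta+b_\theta\varepsilon$.

Comparing the scales $\theta$ and $2\theta$ on their common domain gives
\[
|d_\theta-d_{2\theta}|+\theta|b_\theta-b_{2\theta}|\le C(D_4/\theta)^{1/2}.
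\]
Summing the geometric series from $\theta=1$ gives the same bound for $|d_\theta-d_1|+\theta|b_\theta-b_1|$. Finally, taking $E$ large enough to include the support of $\sigma$, the condition $\Delta[v]=1$ gives $|d_1-1|\le CD_4^{1/2}$. Subtracting $b_1\varepsilon$ from $v$ yields (\ref{bulk}).

\medskip\noindent{\em Equilibrium of the feeding region}: Regard $v$ in $\mathcal W$ as a function of $(E_\perp,E_z,\ell)$, or of $(\varepsilon,\ell)$ for the sphere. Consider a sequence with $R\to0$ and $D_3[v]\to0$, along which these functions are locally bounded in $L^2$. A subsequence has a weak limit $v_*$, and we claim that
\begin{equation}\label{sat}
v_*=b\varepsilon\qquad\hbox{for some constant }b .
\end{equation}

Inside the condensate put $\mathbf q=R\mathbf x$. As $R\to0$, the arguments of $v$ tend smoothly to $p_\perp^2/2$, $p_z^2/2$ and $(\mathbf x\times\mathbf p)_z/p_\perp$, or for the sphere to $p^2/2$ and $|\mathbf x\times\mathbf p|/p$. These maps have full rank outside a closed set of measure zero. Away from that set, $v(R\mathbf x,\mathbf p)$ therefore converges weakly to the corresponding value $Y(\mathbf x,\mathbf p)$ of $v_*$. This function is even in $\mathbf p$, and constant along the lines $\mathbf x+t\mathbf p$.

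Integrate $v+v'-v''$ over the surface $\mathbf p\cdot\mathbf p'=U$, against a smooth test function of $(\mathbf x,\mathbf p,\mathbf p')$ with compact support away from the exceptional sets. The result tends to zero, because $D_3\to0$. The projections of the surface on $\mathbf p$, $\mathbf p'$ and $\mathbf p''$ have full rank, and $U\le\eta\to0$. We can thus pass to the weak limit in each of the three terms, and obtain
\begin{equation}\label{add}
Y(\mathbf x,\mathbf p)+Y(\mathbf x,\mathbf p')=Y(\mathbf x,\mathbf p+\mathbf p')
\end{equation}
for almost every $\mathbf x$ and almost every orthogonal pair $\mathbf p,\mathbf p'$.

The rest is the classical argument for orthogonally additive functions. If $|\mathbf k|=|\mathbf k'|$, the vectors $(\mathbf k\pm\mathbf k')/2$ are orthogonal, and (\ref{add}) with evenness gives $Y(\mathbf x,\mathbf k)=Y(\mathbf x,\mathbf k')$. So $Y$ depends on the momentum only through $\varepsilon=p^2/2$, and it is additive in $\varepsilon$. Differentiating the additivity relation in the sense of distributions shows that $Y=b(\mathbf x)\varepsilon$. Since $Y$ is constant along lines in almost every direction, $b$ is constant. The points $(\mathbf x,\mathbf p)$ cover all $|\ell|<1$, which proves (\ref{sat}).

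If the $L^2$ bound is known only for $1<\varepsilon<H$, with $H>6$, then (\ref{sat}) still holds for $2<\varepsilon<H$. Indeed, isotropy in this range follows by using only pairs $\mathbf k,\mathbf k'$ which are nearly perpendicular. Additivity then makes $\partial Y/\partial\varepsilon$ constant on the overlapping intervals $(2,H-2)$ and $(4,H)$, and excludes a constant term in $Y$.

\medskip\noindent{\em Lower bounds}: Keep in $D_4$ only those collisions in $K_\delta$ for which exactly one of the four atoms is in $\mathcal W$. By symmetry we can take this to be atom 1, which cancels the factor $\frac14$. Let $w_\delta$ be the marginal of $d\Omega$ on $K_\delta$. The triangle inequality gives
\begin{equation}\label{key}
\Big(\int_{\mathcal W}w_\delta\,\xi^2\,d\Gamma\Big)^{1/2}\le D_4[v]^{1/2}
+C\Big(R\int_{\varepsilon<1/\delta}\xi^2\,d\Gamma\Big)^{1/2}.
\end{equation}
Here (\ref{thin}) has been used to bound the terms $\xi_2,\xi_3,\xi_4$, and also to restore the omitted collisions in the term $\xi_1$.

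In the axial case choose $v$ with $\Delta[v]=1$ and $D[v]=g+o(\eta^{1/2})$. By the upper bound, $D[v]=O(\eta^{1/2})$. Equation (\ref{bulk}) with $\theta=1$ then shows that the last term of (\ref{key}) is $o(\eta^{1/4})$. It also shows that $v$ is locally bounded in $L^2$ as a function of $(E_\perp,E_z,\ell)$, because in these variables $d\Gamma$ is proportional to $\eta^{1/2}$. Moreover $D_3\le D/\lambda\to0$, so that (\ref{sat}) applies. A weak limit cannot increase an $L^2$ norm. Using (\ref{lim1}), and then letting $\delta\to0$, we find
\begin{equation}
\liminf\,\eta^{-1/2}g\ge\min_b\,(I_0-2bI_1+b^2I_2)=A .
\end{equation}
This completes (i).

In the spherical case choose $v$ with $\Delta[v]=1$ and $D[v]=g+o(\eta)$, so that $D[v]=O(\eta\Lambda)$. Fix $H>6$, and divide the range (\ref{range}) into intervals $(\theta,H\theta)$. Let $D^{(\theta)}$ be the part of $D_4$ in which exactly one atom is in $\mathcal W$, and that atom has its energy in the interval. These parts are disjoint. We show that, uniformly in $\theta$,
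\begin{equation}\label{window}
D^{(\theta)}\ge B\eta\,[\ln(H/2)-2-o(1)] .
\end{equation}

It is enough to consider sequences along which $D^{(\theta)}/\eta$ is bounded. Apply (\ref{key}) at scale $\theta$, with atom 1 restricted to the interval, so that $D^{(\theta)}/\theta$ replaces $D_4$. By (\ref{bulk}), the square of the last term is $O((\eta/\theta)^{3/2}\Lambda)$. This is $o(\eta/\theta)$, since $\theta\ge\eta\Lambda^3$. It follows that $v(\varepsilon,\ell)$ is bounded in $L^2$ for rescaled energies $1<\varepsilon<H$. The rescaled $D_3$ is at most $\theta D/\lambda=O(1/\Lambda)$. Hence the weak limit is $b\varepsilon$ for $2<\varepsilon<H$. Equations (\ref{id}) and (\ref{lim2}) now give, on letting $\delta\to0$,
\begin{equation}
\liminf\frac{D^{(\theta)}}{\eta}\ge B\min_b\int_2^H(1-b\varepsilon)^2\frac{d\varepsilon}{\varepsilon}
=B\Big[\ln\frac H2-2\,\frac{H-2}{H+2}\Big],
\end{equation}
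which implies (\ref{window}). There are $[1+o(1)]\Lambda/\ln H$ intervals. Summing over them, and then letting $H\to\infty$, completes (ii).

\medskip\noindent{\em Ergodic and triaxial cases}: Let $v=v(E_x,E_y,E_z)$ and $\Delta[v]=1$. Restrict $D_3$ to collisions in which every component of the three momenta has modulus between $\delta$ and $1/\delta$, for a fixed small $\delta$. At each point of the condensate, $d^3p\le C\,dE_xdE_ydE_z$ on this set. By (\ref{bulk}), the mean squares of $\xi$, $\xi'$ and $\xi''$ over these collisions are then at most $CD_4$. Since
\begin{equation}
(v+v'-v'')^2\ge\tfrac12-3(\xi^2+\xi'^2+\xi''^2),
\end{equation}
we obtain $D_3\ge c-CD_4$, and therefore $D\ge c\min(1,\lambda)$ with a new constant $c$.

Functions of $\varepsilon$ alone are a special case, so this bound also holds for $g_{\rm erg}$. For such functions it holds with the Hartree-Fock potential as well. To see this, choose a position with $\delta/4<U<\delta/2$ at which the integrand of $D_4$ is no larger than its mean over that shell. The spectral gap at this one position shows that $v(\varepsilon)$ is within $CD_4^{1/2}$ of a linear function in $L^2(\delta,E)$, which is all that was used.

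In the other direction, take $v=\min(\varepsilon/\delta,1)$ with $\delta$ below the support of $\sigma$. Then $\Delta[v]=1$ and $D_4\le4\int w\,d\Gamma\le C$. The factor $v+v'-v''$ vanishes for $\varepsilon''<\delta$ and is at most $\min(\varepsilon,\varepsilon')/\delta$, so that $D_3\le C$. This completes (iii).

\medskip
We can now find the growth curves for a bath at fixed $\mu$ and $T$, by using (\ref{growth}) with the instantaneous value of $\mu_C\propto n_0^{2/5}$. This is the usual quasi-stationary approximation, and unlike (i)--(iii) it is not proved here. Let $n_f$ be the final condensate number, and let $x=\mu_C/\mu=(n_0/n_f)^{2/5}$. In an axially symmetric trap, (\ref{axial}) gives $x\dot x=\kappa_1(1-x)$, so that
\begin{equation}\label{curve1}
-x-\ln(1-x)=\kappa_1(t-t_0),\qquad
\kappa_1=\frac{2A}{5}\,\frac{\nu N_T}{n_f}\Big(\frac{\mu}{k_BT}\Big)^{3/2}.
\end{equation}
In a spherical trap, to leading order in the logarithm, (\ref{sphere}) gives $x^{1/2}\dot x=\kappa_2(1-x)$, so that
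\begin{equation}\label{curve2}
2\,(\operatorname{artanh}\sqrt x-\sqrt x)=\kappa_2(t-t_0),\qquad
\kappa_2=\frac{2B}{5}\,\frac{\nu N_T}{n_f}\Big(\frac{\mu}{k_BT}\Big)^{2}\ln\frac{k_BT}{\mu}.
\end{equation}
The approximation is self-consistent. Both rates are much smaller than $\nu$, and $\mu-\mu_C$ is much smaller than the energies which carry the flux. The constant $t_0$ is set by the initiation of the condensate, which we do not treat.

These curves rise as $(t-t_0)^{5/4}$ and $(t-t_0)^{5/3}$, rather than exponentially. The condensate number enters the growth coefficient only through the size of the condensate, because Bose stimulation has already brought the feeding region into equilibrium with it. As a result the final rate $\kappa_1$ varies as $T^{7/2}n_f^{-2/5}$ and is lower for larger condensates. The simple growth equation with constant $W^+$ gives instead a rate proportional to $n_f^{2/5}$.

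The limit we have taken is compatible with the other assumptions of the level description. One has $\mu_C/\hbar\bar\omega=\eta N_T^{1/3}$ and $\nu/\bar\omega\propto\eta^5N_T^{1/3}/\lambda^2$, so that the first can be large while the second is small. It is not, however, reached in the sodium experiment \cite{MIT}. For the parameters quoted in \cite{QKVII}, $n_f=7.5\times10^6$ at $830\,$nK, one finds $\eta\approx0.15$. By (\ref{dos}), the feeding region then holds up to 60\% of the levels at $3k_BT$, against 20\% in a spherical trap. We therefore make no quantitative comparison with that experiment. Nor can this effect explain the cases in which the measured growth was faster than ergodic theory.

The closest earlier treatments are the ergodic ones \cite{QKVI,QKVII,BZS}. Reference \cite{QKVII} expected the geometry of the trap to have little influence when $k_BT\gg\hbar\bar\omega$, and \cite{BZS} remarked that the assumption had not been checked for this problem. Our results lie entirely in that regime, and show that the influence can be arbitrarily large. The studies of growth without the ergodic assumption that we know of are numerical \cite{Jaksch,Review}, while the ergodicity of quasiparticle orbits has been examined for the different problem of phase coherence \cite{Castin}. The idea of a feeding region comes from the capture of stars by a black hole, where it is called the loss cone \cite{Cone} or, with axial symmetry, the loss wedge \cite{Wedge}. In that problem the region is emptied and is refilled by small deflections. Here it is refilled by single collisions and keeps a temperature of its own, which is the origin of the term $I_1^2/I_2$ in (\ref{axial}).

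In conclusion, when the condensate is small compared with the cloud, its growth coefficient can be calculated with no estimated rates, no band cutoff and no ergodic assumption. Triaxial, axially symmetric and spherical traps with the same $\bar\omega$ and condensate fraction give coefficients of order $1$, $\eta^{1/2}$ and $\eta\ln(1/\eta)$. Breaking the symmetry of a trap should therefore speed up the growth, an effect which is absent from any ergodic theory. The failure of the ergodic approximation in symmetric traps has been established with the mean field of the condensate included, and at any collision rate. We have shown that the constants $A$ and $B$ are attained only in the level description. The corresponding lower bounds with the mean field, and the corrections at finite $\eta$, remain to be found.

\begin{thebibliography}{99}
\bibitem{Source} C.W. Gardiner, M.D. Lee, R.J. Ballagh, M.J. Davis and P. Zoller, cond-mat/9801027; see also Phys. Rev. Lett. {\bf 81}, 5266 (1998).
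\bibitem{BosGro} C.W. Gardiner, P. Zoller, R.J. Ballagh and M.J. Davis, Phys. Rev. Lett. {\bf 79}, 1793 (1997).
\bibitem{QKVII} M.J. Davis, C.W. Gardiner and R.J. Ballagh, Phys. Rev. A {\bf 62}, 063608 (2000).
\bibitem{BZS} M.J. Bijlsma, E. Zaremba and H.T.C. Stoof, Phys. Rev. A {\bf 62}, 063609 (2000). The collision terms are their Eqs. (3) and (4), and the angular integral is their Eq. (25).
\bibitem{Holland} M. Holland, J. Williams and J. Cooper, Phys. Rev. A {\bf 55}, 3670 (1997).
\bibitem{ZNG} E. Zaremba, T. Nikuni and A. Griffin, J. Low Temp. Phys. {\bf 116}, 277 (1999).
\bibitem{Ziman} J.M. Ziman, {\em Electrons and Phonons} (Clarendon, Oxford, 1960), Chap. 7.
\bibitem{Gap} C. Baranger and C. Mouhot, Rev. Mat. Iberoamericana {\bf 21}, 819 (2005), which gives an explicit constant for the gap found by Carleman and Grad.
\bibitem{MIT} H.-J. Miesner {\em et al.}, Science {\bf 279}, 1005 (1998).
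\bibitem{QKVI} M.D. Lee and C.W. Gardiner, Phys. Rev. A {\bf 62}, 033606 (2000).
\bibitem{Jaksch} D. Jaksch, C.W. Gardiner and P. Zoller, Phys. Rev. A {\bf 56}, 575 (1997).
\bibitem{Review} B. Jackson and E. Zaremba, Phys. Rev. A {\bf 66}, 033606 (2002). For a review see M.J. Davis, T.M. Wright, T. Gasenzer, S.A. Gardiner and N.P. Proukakis, arXiv:1601.06197.
\bibitem{Castin} Y. Castin and A. Sinatra, arXiv:1803.03168.
\bibitem{Cone} J. Frank and M.J. Rees, Mon. Not. R. Astron. Soc. {\bf 176}, 633 (1976); A.P. Lightman and S.L. Shapiro, Astrophys. J. {\bf 211}, 244 (1977).
\bibitem{Wedge} J. Magorrian and S. Tremaine, Mon. Not. R. Astron. Soc. {\bf 309}, 447 (1999).
\end{thebibliography}

\end{document}
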